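\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\ex}{{\rm ex}}
\newcommand{\M}{{\cal M}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{Multicolor Tur\'an number of graphs that are not color-critical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multicolor Tur\'an number $\ex_k(n,H)$ is the largest total number of edges in $k$ graphs on the same $n$ vertices with no copy of $H$ whose edges come from distinct graphs. If $H$ is neither bipartite nor color-critical, then both standard constructions are known to fail for large fixed $k$, and the true value has been open. We determine it for a class of graphs defined through the decomposition family, with $k$ allowed to grow with $n$. For the Petersen graph and for disjoint unions of color-critical graphs of equal chromatic number, the formula holds for every $k$. For friendship graphs, intersecting cliques and odd-balloonings of $K_{s,t}$ without triangles, it holds for all $k\le\varepsilon n^2$. In this class, identical copies of an extremal graph become optimal when $k$ has order $n$ or order $n^2$, and we decide which case occurs. For fixed $k$ we also prove a sharp upper bound for all nonbipartite graphs.
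\end{abstract}

\section{Introduction}
The {\it Tur\'an number} $\ex(n,H)$ is the largest number of edges in an $n$-vertex graph with no copy of $H$. Throughout, $H$ has $v$ vertices, $h$ edges and chromatic number $p+1\ge3$. Let $T_p(n)$ be the balanced complete $p$-partite graph on $n$ vertices and let $t_p(n)$ be its number of edges. The graph $H$ is {\it color-critical} if deleting some edge lowers its chromatic number. For such graphs Simonovits \cite{S1} proved that $\ex(n,H)=t_p(n)$ when $n$ is large.

Keevash, Saks, Sudakov and Verstra\"ete \cite{KSSV} introduced a multicolor version of the problem. Let $G_1,\dots,G_k$ be graphs on a common set of $n$ vertices, called {\it colors}. A copy of $H$ is {\it rainbow} if its edges can be taken from distinct colors. The {\it multicolor Tur\'an number} $\ex_k(n,H)$ is the maximum of $\sum_i e(G_i)$ when there is no rainbow $H$. We always assume $k\ge h$. There are two standard constructions: $h-1$ complete graphs, and $k$ identical copies of an extremal $H$-free graph. The second is optimal when $k$ is very large.

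\begin{theorem}[Keevash-Saks-Sudakov-Verstra\"ete \cite{KSSV}]\label{large}
If $k\ge\binom n2-\ex(n,H)+h$, then $\ex_k(n,H)=k\cdot\ex(n,H)$.
\end{theorem}

They conjectured that one of the two constructions is always optimal when $H$ is color-critical and $n$ is large, and proved this for cliques and for $p=2$. Chakraborti, Kim, Lee, Liu and Seo \cite{CKLLS} proved it for $p=3$ and for almost all color-critical graphs of each larger chromatic number. Li, Ma and Zheng \cite{LMZ} proved it for $k\ge 2p(h-1)/(p+1)$, and also treated arbitrary $H$ in the range $h\le k\le h+\lfloor (p+1)/2\rfloor-1$. It was asked in \cite{KSSV} which graphs have only these two extremal constructions. No other nonbipartite graph does.

\begin{theorem}[Chakraborti-Kim-Lee-Liu-Seo \cite{CKLLS}]\label{neither}
If $H$ is not color-critical, $k\ge p(h-1)/(p-1)$ is fixed and $n$ is large, then
\[
\ex_k(n,H)>\max\left\{(h-1)\binom n2,\ k\cdot\ex(n,H)\right\}.
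\]
\end{theorem}

This leaves two questions for graphs that are not color-critical. What is $\ex_k(n,H)$? How large must $k$ be for the conclusion of Theorem \ref{large} to hold? We know of no such graph for which they have been answered. Our answers are in terms of the following family. Here $\otimes$ is the join, $\cup$ is the vertex disjoint union, and $M_c$ is a matching with $c$ edges.

\begin{definition}[Simonovits \cite{S2}]
The decomposition family $\M(H)$ consists of the minimal graphs $M$ with $H\subset(M\cup\overline K_v)\otimes T_{p-1}((p-1)v)$.
\end{definition}

The {\it odd-ballooning} $F_{s,t}$ arises from $K_{s,t}$ by extending each edge to an odd cycle, using new vertices for each cycle. We take $s\le t$ and all lengths at least five. Peng and Xia \cite{PX} determined $\ex(n,F_{s,t})$. They showed that $\M(F_{s,t})$ contains unions of stars and a matching, and used a theorem of Simonovits to reduce the problem to a set of universal vertices and a bounded remainder. We apply their idea to the multicolor problem. In this setting a star can be supplied by a universal vertex, while an edge of the matching can be supplied by a complete color.

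Let $c_j$ be the least number of edges that must be deleted from $H$, together with at most $j$ vertices, to leave a $p$-colorable graph. Let $q$ be the least $j$ with $c_j=0$. Thus $c_0>c_1>\dots>c_q=0$, and $H$ is color-critical exactly when $c_0=1$.

\begin{definition}
The graph $H$ is tight if, for each $0\le j\le q$, some member of $\M(H)$ is a subgraph of $K_{j,v}\cup M_{c_j}$.
\end{definition}

The following graphs are tight.
\begin{enumerate}
\item Graphs with $M_q\in\M(H)$. Here $c_j=q-j$. Examples are disjoint unions of $q$ color-critical graphs of equal chromatic number, and the Petersen graph with $q=3$. In the latter, deleting four independent vertices leaves $M_3$, and no two vertices meet all pentagons.
\item The intersecting cliques $K_1\otimes tK_p$, which for $p=2$ are the friendship graphs. Here $M_t,K_{1,t}\in\M(H)$, $q=1$ and $c_0=t$.
\item The graphs $F_{s,t}$. Here $q=s$ and $c_j=(s-j)t$. Indeed, each vertex lies on at most $t$ of the $st$ edge disjoint odd cycles, and $jK_{1,t}\cup M_{(s-j)t}\in\M(F_{s,t})$ by \cite[Lemma 1]{PX}.
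\end{enumerate}

Let $t_{p,j}(n)=t_p(n)+jn/p+O(1)$ be the number of edges of $K_j\otimes T_p(n-j)$. For $0\le j<q$, take $c_j-1$ complete colors and let all other colors be the same copy of $K_j\otimes T_p(n-j)$. The total number of edges is
\[
E_j=(c_j-1)\binom n2+(k-c_j+1)\,t_{p,j}(n).
\]
Our main result is as follows.

\begin{theorem}\label{main}
For every tight graph $H$ there are $\varepsilon>0$ and $n_0$ such that, for $n\ge n_0$ and $h\le k\le\varepsilon n^2$,
\[
\ex_k(n,H)=\max\left\{(h-1)\binom n2,\ E_0,\ E_1,\ \dots,\ E_{q-1}\right\}.
\]
If $c_{q-1}=1$, then the formula holds for all $n\ge n_0$ and all $k\ge h$.
\end{theorem}

Deleting the smallest color shows that $\ex_k(n,H)/k$ does not increase with $k$. So if $\kappa_H(n)$ is the least $k\ge h$ with $\ex_k(n,H)=k\cdot\ex(n,H)$, then this equality holds for all $k\ge\kappa_H(n)$.

\begin{corollary}\label{cor}
Let $H$ be tight and not color-critical. If $c_{q-1}\ge2$, then $\kappa_H(n)=\Theta(n^2)$. If $c_{q-1}=1$, then
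\[
\kappa_H(n)=\left(\max_{0\le j<q-1}\frac{c_j-1}{2(q-1-j)}+o(1)\right)n.
\]
\end{corollary}

Thus the quadratic bound in Theorem \ref{large} has the right order for friendship graphs and for $F_{s,t}$ with $t\ge2$, while the threshold for the Petersen graph is $(1/2+o(1))n$.

For bounded $k$ we prove a result about every nonbipartite graph. Let $m$ be the least number of edges in a bipartite member of $\M(H)$. Then $c_0\le m$, with equality if $H$ is tight. Put
\[
k^*=h-1+\frac{h-m}{p-1}.
\]

\begin{theorem}\label{fixed}
Fix $H$ and $k\ge h$, and let $n$ be large. If $k<k^*$, then $\ex_k(n,H)=(h-1)\binom n2$. If $k\ge k^*$, then
\[
\ex_k(n,H)\le(m-1)\binom n2+(k-m+1)\,t_p(n),
\]
with equality if and only if $c_0=m$.
\end{theorem}

For $c_0=1$ these theorems reduce to the formula conjectured in \cite{KSSV}. The proofs do not single out that case, and our concern is $c_0\ge2$. We do not determine $\ex_k(n,H)$ for all graphs that are not tight. For tight graphs with $c_{q-1}\ge2$, the range between $\varepsilon n^2$ and the bound in Theorem \ref{large} also remains open.

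We write $N_X(u)$ and $d_X(u)$ for the neighborhood and degree of $u$ in a graph $X$. The complete multipartite graph with one class of size $j$ and $p$ classes of size $N$ is denoted by $K(j,N)$. Given a partition of the vertices, a pair is {\it inner} if it lies in one class and {\it crossing} otherwise.

Section 2 collects known results and three lemmas. Theorem \ref{fixed} is proved in Section 3, and Theorem \ref{main} in Section 4.

\section{Preliminaries}
Two disjoint connected induced subgraphs of a graph are {\it symmetric} if no edge joins them and some isomorphism between them preserves adjacency to every vertex outside both.

\begin{theorem}[Simonovits \cite{S2}]\label{sym}
Let $\cal L$ be a finite family of graphs with minimum chromatic number $p+1\ge3$. Suppose that $\M(H)$ contains a linear forest for some $H\in\cal L$ with $\chi(H)=p+1$. Then there is $r$ such that, for large $n$, some extremal $\cal L$-free graph has the following form. After at most $r$ exceptional vertices are removed, it is the join of $p$ graphs whose orders differ from $n/p$ by at most $r$. The components of each of these $p$ graphs have at most $r$ vertices and are pairwise symmetric in the whole graph.
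\end{theorem}

\begin{theorem}[Erd\H{o}s-Simonovits \cite{E67,S1}]\label{stab}
An $n$-vertex $H$-free graph with $t_p(n)-o(n^2)$ edges can be turned into $T_p(n)$ by changing $o(n^2)$ pairs.
\end{theorem}

\begin{theorem}[Erd\H{o}s \cite{E64}]\label{box}
Fix $\ell$, $v$ and $\eta>0$. For large $n$, every $\ell$-uniform hypergraph with $n$ vertices and at least $\eta n^\ell$ edges contains a complete $\ell$-partite hypergraph with classes of size $v$.
\end{theorem}

The first lemma counts universal vertices as in \cite{PX}.

\begin{lemma}\label{univ}
Suppose $\M(H)$ contains a matching. For all $j\ge0$ and $N\ge1$ there is $C$ such that every $n$-vertex graph containing neither $H$ nor $K(j+1,N)$ has at most $t_{p,j}(n)+C$ edges.
\end{lemma}
\pf We may assume that $n$ is large and take the graph given by Theorem \ref{sym}, with $r'$ exceptional vertices. Its $p$ classes are independent, since otherwise one of them contains a large matching and $H$ appears. By symmetry, an exceptional vertex is adjacent to all or none of each class. At most $j$ of them are adjacent to all classes, and the others have degree at most $(1-1/p)n+O(1)$. Hence the number of edges is at most
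\[
t_p(n-r')+r'(1-1/p)n+jn/p+O(1)=t_{p,j}(n)+O(1).
\]
\qed

As in \cite{KSSV,CKLLS}, we pass from colors to multiplicities. A {\it weighting} $w$ assigns a number in $\{0,\dots,k\}$ to each pair of vertices, and $|w|$ is the total weight. A list of weights is {\it good} if its $i$th smallest entry is at least $i$ for all $i$. Equivalently, for every integer $x\ge0$, at most $x$ entries are at most $x$. A copy of $H$ is good if the weights of its edges form a good list, and $w$ is {\it admissible} if it has no good copy of $H$.

If $w$ counts the colors containing each pair, then a good copy can be made rainbow greedily. Conversely, for the colors $G_i=\{xy:w(xy)\ge i\}$, every rainbow copy is good. Therefore $\ex_k(n,H)$ is the maximum of $|w|$ over admissible weightings.

In the rest of this section and in Section 3, put
\[
a=m-1,\qquad b=h-1,\qquad D=\min\left\{k-b,\ \frac{k-a}p\right\}.
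\]
Note that $k\ge k^*$ if and only if $D=(k-a)/p$. A pair of weight $x$ has {\it cost} $(k-x)/D$, and the cost of $yz$ is denoted by $\delta(yz)$. A pair is {\it light} if its cost exceeds $p-1$.

\begin{lemma}\label{avg}
Give weights to the edges of $H$ and call $m$ of the edges special. Suppose that the special weights form a good list, that no other edge is light, and that the other edges have average cost less than $1$. Then all $h$ weights form a good list.
\end{lemma}
\pf Put $T=k-a-(p-1)D$, so a pair that is not light has weight at least $a+T$. From $k-a\ge pD$ and $k-a\ge b-a+D$ we get
\[
(p-1)(k-a)\ge p(p-2)D+b-a+D,
\]
that is,
\begin{equation}\label{T}
(p-1)T\ge b-a>0.
\end{equation}
Suppose that at least $x+1$ edges have weight at most $x$, and put $y=x-a$. Then $y\le b-a$. These edges are not all special, so $y\ge T$. At least $x+1-m=y$ of them are not special, and each of those costs at least $(k-a-y)/D$. Hence
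\[
y(k-a-y)<(h-m)D=(b-a)D.
\]
The left side is concave in $y$. It is at least $(b-a)D$ at $y=b-a$ because $k-b\ge D$, and at $y=T$ by \eqref{T}. This is a contradiction. \qed

By the definition of $m$, there is a proper coloring of $H$ with classes $U_0,\dots,U_p$ and exactly $m$ edges between $U_0$ and $U_1$. We fix it and call these edges special. Any two classes are joined by an edge. A sequence $(x_0,\dots,x_p)$ of distinct vertices is a {\it frame} if giving weight $w(x_ix_j)$ to each edge between $U_i$ and $U_j$ yields a good list. In other words, a frame is a rainbow copy of a color-reduced multigraph in the sense of \cite{CKLLS}.

\begin{lemma}\label{frame}
A set $Q$ of $p+1$ vertices can be ordered as a frame in each of the following cases.

\noindent (i) No pair in $Q$ is light, and the total cost of $Q$ is less than $\binom{p+1}2$.

\noindent (ii) Some pair $yz$ in $Q$ has weight at least $m$ and no other pair is light. The pairs between $\{y,z\}$ and $Q\setminus\{y,z\}$ have total cost less than $2(p-1)$, and the pairs inside $Q\setminus\{y,z\}$ have total cost at most $\binom{p-1}2$.
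\end{lemma}
\pf Order $Q$ uniformly at random, subject in case (ii) to $\{x_0,x_1\}=\{y,z\}$. In both cases $w(x_0x_1)\ge m$, where in case (i) we use $T>0$. Every edge that is not special has expected cost at most $1$, and those meeting $U_0\cup U_1$ have expected cost less than $1$. So some order satisfies the hypotheses of Lemma \ref{avg}. \qed

\section{Proof of Theorem \ref{fixed}}
\subsection{Proof of the lower bound}
With $h-1$ nonempty colors there is no rainbow $H$. In the construction counted by $E_j$, a rainbow $H$ would have at most $c_j-1$ edges outside $K_j\otimes T_p(n-j)$. Deleting these edges and at most $j$ vertices would leave a $p$-colorable graph, contrary to the definition of $c_j$. Hence, for every $H$ and $k\ge h$,
\begin{equation}\label{lb}
\ex_k(n,H)\ge\max\left\{(h-1)\binom n2,\ E_0,\dots,E_{q-1}\right\}.
\end{equation}

Define the {\it standard} weighting as follows. If $k<k^*$, all pairs have weight $b$. If $k\ge k^*$, the edges of $T_p(n)$ have weight $k$ and all other pairs have weight $a$. Let $F(n)$ be its total weight. In the second case $F(n)>b\binom n2$, since $t_p(n)>(1-1/p)\binom n2$. In that case the weighting is admissible if $c_0=m$, as we just saw. It is not admissible if $c_0<m$, since $H$ then embeds with $c_0\le a$ inner edges.

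It remains to show that, for large $n$, every admissible $w$ with $|w|\ge F(n)$ is standard.

\subsection{Proof of the upper bound}
We first describe weightings without frames. Recall that $H$ and $k$ are fixed.

\begin{lemma}\label{key}
Consider a sequence of weightings without frames on $N\to\infty$ vertices, such that $\sum_z\delta(yz)\le(1+o(1))N$ uniformly in $y$. Along a subsequence, one of the following holds.

\noindent (A) $D=k-b$, and the proportion of pairs of weight $b$ tends to $1$.

\noindent (B) $D=(k-a)/p$, and the proportions of pairs of weight $k$ and of weight $a$ tend to $1-1/p$ and $1/p$.
\end{lemma}
\pf All costs, and all combinations of costs used below, lie in a finite set independent of $N$. So if such a function $g$ has average at most $\lambda+o(1)$, then it takes a value at most $\lambda$. If moreover $g\ge\lambda$ everywhere, then $g=\lambda$ almost everywhere, meaning outside a proportion $o(1)$.

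Suppose first that every pair costs at least $1$. Then almost all pairs have weight $k-D$. If $D<k-b$, this weight is at least $h$ and there is a frame. Hence $D=k-b$ and (A) holds.

Now suppose that some pair costs less than $1$. We can extend it greedily to a $p$-set of total cost less than $\binom p2$, since any $i$ vertices send total cost at most $i$ to some other vertex. Let $K=\{v_1,\dots,v_p\}$ be any $p$-set of minimum total cost, and write this cost as $\binom p2-\sigma$ with $\sigma>0$. For $z\notin K$ put
\[
d_i=\sum_{j\ne i}\delta(v_iv_j),\qquad \delta_i(z)=\delta(zv_i),\qquad f(z)=\sum_i\delta_i(z).
\]
Each $\delta_i$ has average at most $1+o(1)$. Replacing $v_i$ by $z$ cannot lower the cost of $K$, so
\begin{equation}\label{swap}
f(z)\ge\delta_i(z)+d_i.
\end{equation}
Averaging gives $d_i\le p-1$. In particular, $K$ has no light pair. The numbers $\rho_i=p-1-d_i$ are nonnegative with sum $2\sigma$, and $K\setminus\{v_i\}$ has total cost $\binom{p-1}2+\rho_i-\sigma$. Since there is no frame, we have two facts.

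\medskip
\noindent (F1) If no pair $zv_i$ is light, then $f(z)\ge p+\sigma$.

\noindent (F2) If $zv_i$ is light, $\rho_i\le\sigma$ and $f(z)\le2(p-1)$, then $\delta_i(z)\ge(k-a)/D\ge p$.

\medskip
Fact (F1) is Lemma \ref{frame}(i). For (F2), note that $f(z)-\delta_i(z)<p-1$, so no other pair at $z$ is light. By \eqref{swap}, the pairs between $\{z,v_i\}$ and $K\setminus\{v_i\}$ cost at most $2(f(z)-\delta_i(z))<2(p-1)$ in total. Lemma \ref{frame}(ii) therefore forces $w(zv_i)\le a$.

\begin{claim}\label{safe}
If $d_i<1$, then $\rho_i\le\sigma$.
\end{claim}
\pf For $p=2$ we have $\rho_1=\rho_2=\sigma$. Let $p\ge3$, and suppose that $d_1<1$ and $\rho_1>\sigma$. Then $\sum_{j\ge2}\rho_j<\sigma$. By (F1), (F2) and \eqref{swap}, every $z$ for which $zv_1$ is not light satisfies one of the following:
\begin{equation}\label{three}
f(z)\ge p+\sigma;\quad f(z)>2(p-1);\quad \delta_j(z)\ge p\text{ and }f(z)\ge p+d_j\text{ for some }j\ge2.
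\end{equation}

\noindent{\bf Case 1:} $p\ge4$. Assume $\rho_2\ge\dots\ge\rho_p$. We have $\sigma\ge\rho_1/2>(p-2)/2\ge1$. For $j\ge3$ we have $\rho_j<\rho_1/2\le(p-1)/2$, so $d_j>1$. The function $g=3f+2\delta_1+\delta_2$ has average at most $3p+3+o(1)$. If $zv_1$ is light, then $g(z)>5(p-1)\ge3p+3$. If $\delta_2(z)\ge p$, then $g(z)\ge4p>3p+3$. For every other $z$, \eqref{three} gives $f(z)>p+1$. Thus $g>3p+3$ everywhere, a contradiction.

\medskip
\noindent{\bf Case 2:} $p=3$. Now $\rho_1>\sigma$ says that $\delta(v_2v_3)>1$, so $d_2,d_3>1$. Also $\sigma=3-d_1-\delta(v_2v_3)\ge1-d_1$. The function $g=f+(1-d_1)\delta_1$ has average at most $4-d_1+o(1)$. If $zv_1$ is light, then \eqref{swap} gives
\[
g(z)\ge d_1+(2-d_1)\delta_1(z)>4-d_1.
\]
Otherwise \eqref{three} gives $f(z)\ge4-d_1$. Hence almost every $z$ has $g(z)=4-d_1$ and $\delta_1(z)=0$. For such $z$ we have $\delta_2(z)+\delta_3(z)>3$. But $\delta_2+\delta_3$ has average at most $2+o(1)$, a contradiction. \qed

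Let $z$ be any vertex with $f(z)\le p$; such vertices exist. By (F1), some $zv_i$ is light. Then $d_i<1$ by \eqref{swap}, so Claim \ref{safe} and (F2) apply. We conclude that $f(z)=\delta_i(z)=p$, that $D=(k-a)/p$, and that $d_i=0$. In particular, $z$ has weight $a$ to $v_i$ and weight $k$ to the rest of $K$. Let $A_i$ be the set of such $z$.

We have shown that $f\ge p$ everywhere, so almost every vertex lies in some $A_i$. The bound on the average of $\delta_i$ gives $|A_i|\le(1/p+o(1))N$, and hence $|A_i|=(1/p+o(1))N$ for all $i$. Thus each vertex of $K$ has weight $a$ to $(1/p+o(1))N$ vertices and weight $k$ to $(1-1/p+o(1))N$ vertices. This holds uniformly for all $p$-sets of minimum cost. Every $z\in A_i$ lies in such a set, namely $(K\setminus\{v_i\})\cup\{z\}$. Therefore (B) holds, and Lemma \ref{key} is proved. \qed

We return to admissible weightings with $|w|\ge F(n)$. As in \cite{KSSV}, we may assume that the weights at every vertex sum to at least $F(n)-F(n-1)$. To see this, delete vertices violating the corresponding condition one at a time. We end with $n'$ vertices and total weight at least $F(n')+n-n'$. Then $n-n'\le k\binom{n'}2$, so $n'$ is large. If the final weighting is standard, then $n'=n$.

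Since $t_p(n)-t_p(n-1)=n-\lceil n/p\rceil$, our assumption gives, in both ranges of $k$,
\begin{equation}\label{deg}
\sum_z\delta(yz)\le n-1\quad\text{for every vertex }y.
\end{equation}
Suppose there is a sequence of such weightings, none of them standard, with $n\to\infty$.

\begin{claim}
Along a subsequence, these weightings satisfy (A) or (B).
\end{claim}
\pf There are $o(n^{p+1})$ frames. Otherwise a positive proportion of all sequences are frames with the same weights $w(x_ix_j)$. Split the vertices at random into $p+1$ parts and apply Theorem \ref{box} to those frames with $x_i$ in the $i$th part. We obtain disjoint $v$-sets $X_0,\dots,X_p$ all of whose transversals are frames with these weights. Placing $U_i$ in $X_i$ gives a good copy of $H$.

Choose a random set of $N$ vertices, where $N\to\infty$ so slowly that the set contains no frame with probability $1-o(1)$. By \eqref{deg}, Hoeffding's inequality and a union bound, it satisfies the cost condition of Lemma \ref{key} with probability $1-o(1)$. By Chebyshev's inequality, with probability $1-o(1)$ the proportion of each weight in it differs by $o(1)$ from that in $w$. Now apply Lemma \ref{key}. \qed

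Fix $\gamma>0$ small in terms of $H$ and $k$.

\begin{claim}\label{caseA}
In case (A), no pair has weight at least $h$.
\end{claim}
\pf Suppose a vertex $x$ has weight at least $h$ to $\gamma n$ or more vertices. Among them are $v$ vertices with all mutual weights $b$. Embed $H$ there, but with one non-isolated vertex at $x$. At most $b$ edges have weight $b$ and the rest have weight at least $h$, so the copy is good.

Hence every vertex lies in fewer than $\gamma n$ pairs of cost less than $1$. By \eqref{deg}, it lies in at most $D\gamma n$ pairs of cost greater than $1$, since these cost at least $1+1/D$. A pair of weight at least $h$ can now be extended greedily to a $v$-set whose other pairs have weight $b$. This again gives a good copy. \qed

In case (A) we get $|w|\le b\binom n2$. So $k<k^*$ and $w$ is standard, a contradiction.

In case (B) we have $k\ge k^*$. The pairs of weight $k$ form an $H$-free graph. By Theorem \ref{stab} there is a balanced partition $V_1,\dots,V_p$ in which all but $o(n^2)$ crossing pairs have weight $k$. By (B), all but $o(n^2)$ inner pairs then have weight $a$.

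\begin{claim}\label{caseB}
For every vertex $x$ there is $i$ such that, with $O(\gamma)n$ exceptions, $x$ has weight $a$ to the vertices of $V_i$ and weight $k$ to all other vertices.
\end{claim}
\pf Let $\omega_i$ be the largest weight that $x$ has to at least $\gamma n$ vertices of $V_i$, and assume that $\omega_1$ is the smallest $\omega_i$. Fewer than $k\gamma n$ vertices of $V_i$ have larger weight to $x$. So \eqref{deg} and integrality give
\begin{equation}\label{omega}
\sum_i(k-\omega_i)\le k-a=pD.
\end{equation}

Suppose $\omega_1>a$. Choose $v$ vertices in each $V_i$ with weight $\omega_i$ to $x$, so that their inner pairs have weight $a$ and their crossing pairs have weight $k$. Place an end of a special edge at $x$ and the rest of $U_0\cup U_1$ in the chosen part of $V_1$. Place $U_2,\dots,U_p$ in the other chosen sets in random order.

The special weights are at least $m-1$ and one of them is at least $m$, so they form a good list. By \eqref{omega} and the minimality of $\omega_1$, we have $\sum_{i\ge2}(k-\omega_i)/D\le p-1$. Hence the other edges at $x$ are not light and have expected cost at most $1$. All remaining edges have cost $0$, and there is at least one, since both $U_0$ and $U_1$ send edges to $U_2$. Lemma \ref{avg} gives a good copy, a contradiction.

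Thus $\omega_1\le a$, and \eqref{omega} forces $\omega_1=a$ and $\omega_i=k$ for $i\ge2$. With equality in \eqref{omega}, inequality \eqref{deg} allows only $O(\gamma)n$ vertices of each $V_i$ to have weight less than $\omega_i$ to $x$. \qed

Move every vertex to the class given by Claim \ref{caseB}. Only $o(n)$ vertices move, so the claim remains true for the new partition. If an inner pair had weight at least $m$, we could embed $H$ greedily with one special edge on this pair, the other special edges on pairs of weight $a$, and all remaining edges on pairs of weight $k$. This copy would be good. So all inner pairs have weight at most $a$, and $|w|\ge F(n)$ forces $w$ to be standard. This contradiction proves Theorem \ref{fixed}. \qed

\section{Proof of Theorem \ref{main}}
The lower bound is \eqref{lb}. For the upper bound, choose constants from right to left with
\[
1/n_0\ll\varepsilon\ll1/k_0\ll\xi\ll\beta\ll\gamma\ll1/v.
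\]
Put $K=\lceil q(2/\gamma)^p\rceil$ and $N=K+2pc_0+v$. Let $C$ satisfy Lemma \ref{univ} for this $N$ and all $j<q$. These three numbers are fixed before $\beta$ is chosen. Implicit constants in this section depend only on $H$.

Since $c_0=m$, Theorem \ref{fixed} handles the finitely many $k<k_0$. Let $k_0\le k\le\varepsilon n^2$, and let $w$ be admissible with $|w|=\ex_k(n,H)$. Raising a weight from at least $h$ to $k$ preserves admissibility. So every weight is either $k$ or less than $h$.

Let $X$ be the graph of pairs of weight $k$; adjacency will refer to $X$. It is $H$-free, and $|w|\ge E_0\ge kt_p(n)$ gives $e(X)\ge t_p(n)-hn^2/k_0$. Take a partition $V_1,\dots,V_p$ with the fewest inner edges of $X$. By Theorem \ref{stab}, every class has size within $\xi n$ of $n/p$, and at most $\xi^2n^2/2$ crossing pairs are nonadjacent. Call a vertex {\it typical} if it has at most $\xi n$ non-neighbors in the other classes. All but $\xi n$ vertices are typical. Choosing typical vertices one at a time gives the following.

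\medskip
\noindent (G) If $A_i\subset V_i$ and $|A_i|\ge\beta n$ for all $i$, then $X$ contains a complete $p$-partite graph with $N$ vertices in each $A_i$.

\medskip
Let $W$ be the set of vertices with at least $\gamma n$ neighbors in their own class. By the choice of the partition, they have at least $\gamma n$ neighbors in every class.

\begin{claim}\label{normal}
A vertex outside $W$ has at most $2\gamma n$ non-neighbors in the other classes.
\end{claim}
\pf We use a standard symmetrization. Given a vertex $u$, take a set $Z$ of $v$ other typical vertices in $V_1$. Reset the weights at $u$ to be $k$ on the common neighbors of $Z$ and $0$ elsewhere. The result is admissible, since in a good copy we could replace $u$ by an unused vertex of $Z$. By the maximality of $|w|$,
\[
kd_X(u)+hn\ge k\big(1-1/p-(v+2)\xi\big)n.
\]
So $d_X(u)\ge(1-1/p-(v+3)\xi)n$, and the claim follows. \qed

The {\it trace} of a vertex $y$ on a set $W'\subset W$ is $N_X(y)\cap W'$. A trace is {\it popular} in $V_i$ if at least $\beta n$ vertices of $V_i$ have it. If $|W'|\le K$, then at most
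\begin{equation}\label{rare}
2^K\beta n\le\gamma n/(2K)
\end{equation}
vertices of $V_i$ have a trace that is not popular. The first part of the next claim is similar to a step in \cite{ABP}.

\begin{claim}\label{bounded}
We have $|W|<K$. There is a set $R\supset W$ with $|R\setminus W|\le2pc_0$ such that each $V_i\setminus R$ is independent in $X$. In particular, $X-W$ has $O(\gamma)n$ inner edges.
\end{claim}
\pf Suppose $W'\subset W$ has size $K$. Its vertices have at least $\gamma n$ neighbors each in $V_1$. By \eqref{rare}, some trace on $W'$ that is popular in $V_1$ has size at least $\gamma|W'|/2$. Replace $W'$ by this trace and repeat for $V_2,\dots,V_p$. We obtain at least $q$ vertices with $\beta n$ common neighbors in every class. By (G), $X$ contains $K(q,v)$. Tightness with $j=q$ gives $H\subset K(q,v)$, a contradiction.

If $X[V_i\setminus W]$ contained $M_{c_0}$, then Claim \ref{normal} and tightness with $j=0$ would give a greedy embedding of $H$ in $X$. So we obtain $R$ by adding to $W$ the vertices of a maximal matching in each $X[V_i\setminus W]$. Each added vertex has fewer than $\gamma n$ neighbors in its own class. \qed

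Let $J$ be the largest $j$ with $K(j,N)\subset X$. By (G) it exists, and $J<q$. From now on put $a=c_J-1$. Lemma \ref{univ} gives
\begin{equation}\label{top}
e(X)\le t_{p,J}(n)+C.
\end{equation}
Tightness with $j=J$ shows that the following configuration does not occur.

\medskip
\noindent (H) A copy of $K(J,v)$ in $X$ with classes $S,Z_1,\dots,Z_p$, where $|S|=J$, and $a+1$ disjoint pairs outside it. For some $i$, all vertices of these pairs are adjacent to all of $\bigcup_{l\ne i}Z_l$. Every pair has weight at least $a$, and one has weight greater than $a$.

\medskip
Indeed, $S\cup Z_i$ and the pairs provide $K_{J,v}\cup M_{c_J}$. The resulting copy of $H$ has weight $k$ on all edges outside the pairs, so it is good.

\begin{claim}\label{near}
Only $O(\gamma)n^2$ pairs have weight less than $a$. Moreover,
\[
|w|\le E_J+O(\gamma)n^2\quad\text{and}\quad e(X)\ge t_{p,J}(n)-O(\gamma)n^2/k.
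\]
\end{claim}
\pf Take a copy of $K(J,N)$ in $X$, and choose $v$-sets $Z_1,\dots,Z_p$ outside $R$ in its classes of size $N$. Since $X-R$ is $p$-partite, we may assume $Z_i\subset V_i$. By Claim \ref{normal}, all but $O(\gamma)n$ vertices of $V_i$ lie outside the copy and are adjacent to all of $\bigcup_{l\ne i}Z_l$. By (H), the pairs of weight greater than $a$ among these vertices contain no $M_{a+1}$, so there are $O(n)$ of them.

Hence only $O(\gamma)n^2$ non-edges of $X$ have weight greater than $a$, and their weights are less than $h$. By \eqref{lb},
\[
0\le|w|-E_J=(k-a)\big(e(X)-t_{p,J}(n)\big)+\sum_{yz\notin E(X)}\big(w(yz)-a\big).
\]
The positive terms of the sum contribute $O(\gamma)n^2$. By \eqref{top}, the first term on the right is at most $Ck\le\gamma n^2$. All three statements follow. \qed

\begin{claim}\label{W}
We have $|W|=J$, and every vertex of $W$ has $O(\gamma)n$ non-neighbors.
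\end{claim}
\pf If $W\ne\emptyset$, then $K(1,N)\subset X$ by (G). This settles $J=0$, so let $J\ge1$. Since $c_J<c_0$,
\[
E_J-E_0\le k\big(t_{p,J}(n)-t_p(n)\big)-\left(\binom n2-t_{p,J}(n)\right)\le kqn-\frac{n^2}{3p}.
\]
On the other hand, $E_0\le|w|\le E_J+O(\gamma)n^2$. Thus $k\ge n/(4pq)$, and Claim \ref{near} yields
\begin{equation}\label{lin}
e(X)\ge t_{p,J}(n)-O(\gamma)n=t_p(n)+Jn/p-O(\gamma)n.
\end{equation}

Let $T_i$ be a largest trace on $W$ that is popular in $V_i$, and let $A_i$ be the set of vertices of $V_i$ with this trace. By Claim \ref{bounded} and \eqref{rare},
\begin{align*}
e(X)&\le t_p(n-|W|)+\sum_i|T_i||V_i|+O(\gamma)n\\
&\le t_p(n)+\Big(\sum_i|T_i|-(p-1)|W|\Big)\frac np+O(\gamma)n.
\end{align*}
Comparing with \eqref{lin} gives $\sum_i|T_i|\ge(p-1)|W|+J$. The set $S=\bigcap_iT_i$ has at most $J$ elements, by (G) and the choice of $J$. Therefore $|S|=J$, and every vertex of $W\setminus S$ lies in exactly $p-1$ of the sets $T_i$.

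Suppose $u\in W\setminus S$, say $u\notin T_1$. Choose a typical neighbor $y\in V_1\setminus W$ of $u$. By Claim \ref{near} there are $a$ further disjoint pairs of typical vertices in $V_1\setminus W$, each of weight at least $a$. As $|A_l|\ge\beta n$ and $\xi\ll\beta$, we can greedily choose $v$-sets $Z_l\subset A_l\setminus W$ of new typical vertices, completely adjacent to each other. We can also require $Z_2,\dots,Z_p$ to be adjacent to $y$ and to the chosen pairs. They are adjacent to $u$ because $u\in T_l$ for $l\ge2$. Since $w(uy)=k>a$, this is configuration (H), a contradiction. Hence $W=S$.

Finally,
\[
e(X)\le t_p(n-J)+O(\gamma)n+\sum_{u\in W}d_X(u),
\]
while $t_{p,J}(n)=t_p(n-J)+Jn-O(1)$. So \eqref{lin} gives $d_X(u)\ge n-O(\gamma)n$ for all $u\in W$. \qed

\noindent{\bf Proof of Theorem \ref{main}:} Suppose a pair in some $V_i\setminus W$ has weight greater than $a$. By Claim \ref{near} there are $a$ further disjoint pairs in $V_i\setminus W$ of weight at least $a$. Claims \ref{normal} and \ref{W} let us choose $Z_1,\dots,Z_p$ greedily to complete configuration (H) with $S=W$. This is impossible. Hence the pairs of weight greater than $a$ form a graph that becomes $p$-partite when the $J$ vertices of $W$ are deleted. It has at most $t_{p,J}(n)$ edges, so
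\[
|w|\le a\binom n2+(k-a)\,t_{p,J}(n)=E_J.
\]
This proves the formula for $k\le\varepsilon n^2$.

Now let $c_{q-1}=1$ and $k_1=\lfloor\varepsilon n^2\rfloor$. For $k=k_1$ and $n$ large, the largest term in the formula is $E_{q-1}=k_1t_{p,q-1}(n)$. Since $\ex_k(n,H)/k$ does not increase with $k$, for $k\ge k_1$ we get $\ex_k(n,H)\le kt_{p,q-1}(n)=E_{q-1}$. Together with \eqref{lb}, this completes the proof. \qed

\noindent{\bf Proof of Corollary \ref{cor}:} Write
\[
E_j=kt_{p,j}(n)+(c_j-1)\left(\binom n2-t_{p,j}(n)\right),
\]
where the last bracket is $(1+o(1))n^2/(2p)$.

Suppose $c_{q-1}\ge2$. Since $H\subset K(q,v)$, Lemma \ref{univ} gives $\ex(n,H)\le t_{p,q-1}(n)+O(1)$. Thus $E_{q-1}>k\cdot\ex(n,H)$ whenever $k/n^2$ is below a suitable positive constant. Theorem \ref{large} gives the upper bound $\kappa_H(n)=O(n^2)$.

Suppose $c_{q-1}=1$, so $q\ge2$. Theorem \ref{main} with $k$ large gives $\ex(n,H)=t_{p,q-1}(n)$, and hence $E_{q-1}=k\cdot\ex(n,H)$ for all $k$. This exceeds $(h-1)\binom n2$ once $k\ge2h$. For $j<q-1$, we have $E_j\le E_{q-1}$ exactly when
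\[
k\ge\frac{(c_j-1)\big(\binom n2-t_{p,j}(n)\big)}{t_{p,q-1}(n)-t_{p,j}(n)}=\left(\frac{c_j-1}{2(q-1-j)}+o(1)\right)n.
\]
The result now follows from Theorem \ref{main}. \qed

\begin{thebibliography}{99}
\bibitem{ABP} P.~Allen, J.~B\"ottcher, and Y.~Person, An improved error term for minimum $H$-decompositions of graphs, {\it J.~Combin.~Theory Ser.~B,} {\bf 108} (2014), 92--101.
\bibitem{CKLLS} D.~Chakraborti, J.~Kim, H.~Lee, H.~Liu, and J.~Seo, On a rainbow extremal problem for color-critical graphs, {\it Random Structures Algorithms,} {\bf 64} (2024), 460--489.
\bibitem{E64} P.~Erd\H{o}s, On extremal problems of graphs and generalized graphs, {\it Israel J.~Math.,} {\bf 2} (1964), 183--190.
\bibitem{E67} P.~Erd\H{o}s, Some recent results on extremal problems in graph theory, in: Theory of Graphs (Rome, 1966), Gordon and Breach, New York, 1967, 117--123.
\bibitem{KSSV} P.~Keevash, M.~Saks, B.~Sudakov, and J.~Verstra\"ete, Multicolour Tur\'an problems, {\it Adv.~in Appl.~Math.,} {\bf 33} (2004), 238--262.
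\bibitem{LMZ} X.~Li, J.~Ma, and Z.~Zheng, On the multicolor Tur\'an conjecture for color-critical graphs, arXiv:2407.14905.
\bibitem{PX} X.~Peng and M.~Xia, Tur\'an number of the odd-ballooning of complete bipartite graphs, {\it J.~Graph Theory,} {\bf 107}(1) (2024), 181--199.
\bibitem{S1} M.~Simonovits, A method for solving extremal problems in graph theory, stability problems, in: Theory of Graphs (Tihany, 1966), Academic Press, New York, 1968, 279--319.
\bibitem{S2} M.~Simonovits, Extremal graph problems with symmetrical extremal graphs. Additional chromatic conditions, {\it Discrete Math.,} {\bf 7} (1974), 349--376.
\end{thebibliography}
\end{document}
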